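\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\IP}{\mathbb P}
\newcommand{\IM}{\mathbb M}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Miller reals and products of $\gamma$-spaces]{Miller reals and products of $\gamma$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Repov\v{s} and Zdomskyy that in the Miller model
there are two $\gamma$-subspaces of $2^\w$ with non-Hurewicz product.
The spaces are built from the first $\w_1$ Miller reals, and no preservation theorem for
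$\gamma$-spaces is needed.
\end{abstract}

\maketitle

\section{Introduction}

The following weakening of $\sigma$-compactness goes back to \cite{Hur27}: A space $X$ is
\emph{Hurewicz} if, given open covers $\U_n$ of $X$, $n\in\w$, one can pick finite
$\V_n\subset\U_n$ so that each point of $X$ lies in $\bigcup\V_n$ for all but finitely many $n$.
Asking only that each point lie in some $\bigcup\V_n$, one gets the \emph{Menger} property.

ZFC does not decide whether the product of two Hurewicz subspaces of $2^\w$ is Hurewicz.
Under CH such a product may even fail to be Menger \cite[Theorem~2.12]{COC2}, whereas in the Laver
model it is always Hurewicz \cite{RepZdo25}. The \emph{Miller model} is obtained from a model of GCH by
iterating the forcing of \cite{Mil84} $\w_2$ times with countable supports. There the product of
two Menger subspaces of $2^\w$ is Menger \cite{Zdo18}. Repov\v{s} and Zdomskyy
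\cite[Theorem~1.1]{RepZdo19} showed that the Hurewicz property behaves differently, and the purpose of
this note is to give a simpler proof of their result.

\begin{theorem}\label{main}
The Miller model contains $\gamma$-spaces $X_0,X_1\subset 2^\w$ whose product is not Hurewicz.
Hence in this model a product of two metrizable Hurewicz spaces need not be Hurewicz.
\end{theorem}

Here $X$ is a \emph{$\gamma$-space} \cite{GerNag82} if each open $\w$-cover of $X$ has a subfamily
which is a $\gamma$-cover. An \emph{$\w$-cover} consists of proper subsets of $X$, and every finite subset
of $X$ is contained in one of them. A \emph{$\gamma$-cover} is an infinite family such that every point
of $X$ is in all but finitely many of its members. All $\gamma$-spaces are Hurewicz
(see \cite{GerNag82,COC2}), so only the first sentence of Theorem~\ref{main} requires a proof.

The argument in \cite{RepZdo19} starts with two $\gamma$-spaces in the ground model, which Miller,
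Tsaban, and Zdomskyy \cite[Theorem~3.2]{MilTsaZdo16} construct under CH from an Aronszajn tree of Silver
conditions. It then shows that all ground model $\gamma$-spaces survive, by means of a fusion argument and a
new iteration theorem. We neither use nor reprove these results. Apart from the basics of
iterated forcing, we need only two classical facts, both also used in \cite{RepZdo19}:
the iteration is proper, and it adds no dominating real.

Our spaces are the two sides of a single $\w_1$-chain of pairs of disjoint subsets of $\w$.
The $\alpha$th step of the chain takes care of a given cover as soon as the $\alpha$th Miller real escapes a
certain bound. The main point is that a cover depends only on countably many coordinates of the
iteration. At any other coordinate we may translate the Miller real, and so make it escape the bound,
without changing the cover.

Several ingredients are borrowed. The way of getting two spaces from Silver conditions, by filling the
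free coordinates with zeros or with ones, is that of \cite{MilTsaZdo16}.
Lemma~\ref{intervals} is a form of \cite[Lemma~1.2]{GalMil84}, combined with unboundedness as in
\cite{OreTsa11}. Lemma~\ref{shift} plays the role of the guessing principle $\diamondsuit(\mathfrak b)$
of Moore, Hru\v{s}\'ak, and D\v{z}amonja, who proved that this principle holds in the Miller model.
The idea of extracting guesses from a definable homogeneous iteration is theirs
\cite[\S 6]{MooHruDza04}, but we prove what we need directly. We do not know whether guessing can be
avoided altogether.

\begin{question}
Does $\mathfrak b=\w_1$ imply that there are two $\gamma$-subspaces of $2^\w$ with non-Hurewicz product?
\end{question}

\section{Proof of Theorem~\ref{main}}

We shall derive the theorem from two lemmata, one about forcing and one about covers.
Let us first fix the notation. Subsets of $\w$ are identified with points of $2^\w$, and
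$\la c(n):n\in\w\ra$ is the increasing enumeration of an infinite $c\subset\w$.
The relations $\subset^*$, $=^*$, and $\leq^*$ allow finitely many exceptions.

Miller forcing $\IM$ consists of the nonempty trees $T\subset\IZ^{<\w}$ in which every node extends to a
splitting node and every splitting node has infinitely many immediate successors. It is ordered by inclusion.
(The tree $\IZ^{<\w}$ is isomorphic to the usual one, and has the advantage of admitting translations.)
Let $V$ be a model of GCH, $\la\IP_\beta:\beta\leq\w_2\ra$ the countable support iteration of $\IM$ in $V$,
and $\IP=\IP_{\w_2}$. As usual, we identify names which are forced to be equal.
For a $\IP$-generic $G$ we denote by $G_\beta$ its restriction to $\IP_\beta$, and by
$m_\xi\in\IZ^\w$ the Miller real added at coordinate $\xi$. The two classical facts are as follows.
\begin{itemize}
\item[(A)] $\IP$ is proper, see \cite{Mil84,Abr10}.
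\item[(B)] No element of $\w^\w\cap V[G]$ is a $\leq^*$-bound for $\w^\w\cap V$,
see \cite{BlaShe89} or \cite[\S 11.9]{Bla10}.
\end{itemize}
Recall also how the Miller reals determine the generic filter:
\begin{itemize}
\item[(C)] A condition $q\in\IP_\beta$ is in $G_\beta$ if and only if $m_\xi$ is a branch of
$q(\xi)^{G_\xi}$ for all $\xi$ in the support of $q$.
\end{itemize}
For the ``if'' part, let $s\in G_\beta$ force the latter statement. Then each $s\uhr\xi$ forces
$s(\xi)\subset q(\xi)$, since otherwise an extension of $s$ would force $m_\xi$ to pass through a node
outside of $q(\xi)$. Thus $s\leq q$.

When a second generic filter $G'$ is considered, primes mark the objects computed from it.

\begin{lemma}\label{shift}
Let $G$ be $\IP$-generic, $p\in G$, and $\dot r$ a name for a subset of a countable set in $V$.
Then for all sufficiently large $\alpha<\w_1$ and all $g\in\w^\w\cap V[G]$ there is a
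$\IP$-generic $G'\ni p$ such that
$$V[G']=V[G],\qquad G'_\alpha=G_\alpha,\qquad \dot r^{G'}=\dot r^G,\qquad m'_\alpha\not\leq^* g.$$
\end{lemma}

\begin{proof}
By (A) and a density argument, there is in $V$ a countable elementary submodel $M$ of a large $H(\theta)$,
containing $p$, $\dot r$, and the iteration, such that $G\cap M$ meets every dense subset of $\IP$ lying in $M$.
Fix any $\alpha\in\w_1\setminus M$ and $g\in\w^\w\cap V[G]$. By (B) there is $e\in\w^\w\cap V$ with
$m_\alpha+e\not\leq^* g$.

The translation $T\mapsto T+e=\{t+(e\uhr|t|):t\in T\}$ is an automorphism of $\IM$ in every extension of $V$.
Since $\IM$ is defined without parameters, this translation induces automorphisms $\pi\in V$ of the posets
$\IP_\beta$, by recursion on $\beta$: We let $\pi(q)\uhr\alpha=q\uhr\alpha$, let $\pi(q)(\alpha)$ name
$q(\alpha)+e$, and for $\xi>\alpha$ let $\pi(q)(\xi)$ be the image of the name $q(\xi)$ under the
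automorphism of $\IP_\xi$ already defined. The filter $G'=\pi[G]$ is generic, $V[G']=V[G]$,
$G'_\alpha=G_\alpha$, and
$$m'_\alpha=m_\alpha+e,\qquad m'_\xi=m_\xi\ \mbox{ for all }\xi\neq\alpha.$$

We claim that $G_\beta\cap M\subset G'_\beta$ for all $\beta\leq\w_2$ in $M$.
Note that this inclusion implies $\sigma^{G'_\beta}=\sigma^{G_\beta}$ whenever $\sigma\in M$ is a
$\IP_\beta$-name for a subset of a countable ground model set, because the membership of each point
in $\sigma$ is decided by a condition in $G_\beta\cap M$. The case $\beta=\w_2$ therefore gives
$p\in G'$ and $\dot r^{G'}=\dot r^G$, as required.

The claim is proved by induction on $\beta\in M$. Let $q\in G_\beta\cap M$ and let $\xi$ be in the support
of $q$. The support is countable, so $\xi\in M$, and in particular $\xi\neq\alpha$.
Thus $m'_\xi=m_\xi$, while $q(\xi)^{G'_\xi}=q(\xi)^{G_\xi}$ by the inductive assumption and the
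previous paragraph. Now (C) yields $q\in G'_\beta$.
\end{proof}

Let $\W$ be a family of clopen subsets of $2^\w$ and $X\subset 2^\w$. We say that $\W$ is
\emph{large for} $X$ if each finite subset of $X$ is contained in a member of $\W$, and
\emph{good for} $X$ if there is an infinite sequence of members of $\W$ such that each point of $X$ is in all
but finitely many of its terms.

If every family which is large for $X$ is good for $X$, then $X$ is a $\gamma$-space.
Indeed, for an open $\w$-cover $\U$ of $X$, the clopen sets $B$ with $B\cap X\subset U$ for some $U\in\U$
form a large family. If $\la B_n:n\in\w\ra$ witnesses that it is good and $B_n\cap X\subset U_n\in\U$,
then $\{U_n:n\in\w\}$ is a $\gamma$-cover. (It is infinite because no $U_n$ equals $X$.)

\begin{lemma}\label{intervals}
Suppose that $\W$ is large for a countable set $Q\subset 2^\w$ which contains all finite modifications of
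some $a\subset\w$. Then there is $g\in\w^\w$ such that $\W$ is good for
$$Q\cup\{x\subset\w: a\subset^* x\subset^* a\cup c\}$$
whenever $c\subset\w$ is infinite and $c\not\leq^* g$.
\end{lemma}

\begin{proof}
Write $Q=\{x_n:n\in\w\}$ and set $k_0=0$. Given $k_n$, pick $B_n\in\W$ containing $x_0,\ldots,x_n$ and the
finitely many sets which differ from $a$ only below $k_n$. Take $k_{n+1}>k_n$ such that membership in
$B_n$ depends only on the coordinates below $k_{n+1}$. Then $B_n$ contains every set which agrees with $a$
on $[k_n,k_{n+1})$.

Put $g(n)=k_{2n}$, let $c\not\leq^* g$, and consider $I=\{n:c\cap[k_n,k_{n+1})=\emptyset\}$.
This set is infinite, for otherwise $c$ would have more than $n$ elements below $k_{2n}$ for all $n>|I|$.
If $a\subset^* x\subset^* a\cup c$, then $x$ agrees with $a$ on $[k_n,k_{n+1})$ for all but finitely many
$n\in I$. Hence the sequence $\la B_n:n\in I\ra$ is as required.
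\end{proof}

We turn to the construction of the spaces. By recursion on $\alpha<\w_1$ we choose $\IP_\alpha$-names for
partitions $\w=a^0_\alpha\sqcup a^1_\alpha\sqcup c_\alpha$ with $c_\alpha$ infinite, so that the following
is forced for $i\in\{0,1\}$:
\begin{itemize}
\item[(1)] $a^i_\beta\subset^* a^i_\alpha$ for all $\beta<\alpha$;
\item[(2)] $c_{\alpha+1}(n)\geq m_\alpha(n)$ for all $n\in\w$;
\item[(3)] $a^i_{\alpha+1}=a^i_\alpha$ if $\alpha$ has parity $i$.
\end{itemize}
Start with $c_0=\w$. If $\alpha$ has parity $i$, take an infinite $c_{\alpha+1}\subset c_\alpha$
satisfying (2), and add $c_\alpha\setminus c_{\alpha+1}$ to $a^{1-i}_\alpha$.
If $\alpha$ is a limit, fix an increasing sequence $\la\beta_n:n\in\w\ra$ cofinal in $\alpha$.
In $V[G_\alpha]$ pick $0=l_0<l_1<\cdots$ such that $[l_n,l_{n+1})$ meets $c_{\beta_n}$ and
$a^i_{\beta_n}\setminus l_{n+1}\subset a^i_{\beta_{n+1}}$ for both $i$, and let the $\alpha$th partition
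agree with the $\beta_n$th one on $[l_n,l_{n+1})$. Then $c_\alpha$ is infinite and
$a^i_{\beta_n}\setminus l_{n+1}\subset a^i_\alpha$ for all $n$, which gives (1).

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be $\IP$-generic. In $V[G]$ set
$$X_i=\{x\subset\w: x=^* a^i_\alpha\mbox{ for some }\alpha<\w_1\},\qquad i\in\{0,1\}.$$

\emph{The product $X_0\times X_1$ is not Hurewicz.}
For $\la x,y\ra\in X_0\times X_1$ the set $\phi(x,y)=\w\setminus(x\cup y)$ almost contains some
$c_\alpha$ by (1), so it is infinite. Passing to enumerations, we get a continuous map
$\phi:X_0\times X_1\to\w^\w$ whose range contains every $c_\alpha$. The Hurewicz property, applied to the
covers $\U_n=\{\{z:\phi(z)(n)\leq k\}:k\in\w\}$, would give a $\leq^*$-bound $g$ for this range.
By (2), there would be a name $\dot g$ for $g$ and $p\in G$ forcing that $m_\alpha\leq^*\dot g$ for all
$\alpha<\w_1$. But Lemma~\ref{shift} provides $\alpha<\w_1$ and a generic $G'\ni p$ with
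$m'_\alpha\not\leq^* g=\dot g^{G'}$, a contradiction.

\smallskip
\emph{Each $X_i$ is a $\gamma$-space.}
Otherwise some $\W$ is large but not good for $X_i$. Fix a name $\dot\W$ for it and $p\in G$ forcing that
$\dot\W$ is not good for $\dot X_i$. Clopen sets have finite codes, so Lemma~\ref{shift} applies to $p$ and
$\dot\W$. Let $\alpha<\w_1$ be of parity $i$ and large enough for that lemma. Take $g$ from
Lemma~\ref{intervals} for $\W$,
$$a=a^i_\alpha,\quad\mbox{and}\quad Q=\{x\subset\w:x=^* a^i_\beta\mbox{ for some }\beta\leq\alpha\}\subset X_i,$$
and let $G'$ be given by Lemma~\ref{shift} for $\alpha$ and $g$.

Since $G'_\alpha=G_\alpha$, the two filters produce the same partitions up to and including the $\alpha$th one.
Put $c=c'_{\alpha+1}$. Then $c\not\leq^* g$ by (2), and the $(\alpha+1)$st partition computed from $G'$ is
$a\sqcup (a^{1-i}_{\alpha+1})'\sqcup c$ by (3). For $\beta>\alpha$ it follows from (1) that $(a^i_\beta)'$
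almost contains $a$ and is almost disjoint from $(a^{1-i}_{\alpha+1})'$. Consequently,
$$X'_i\subset Q\cup\{x\subset\w:a\subset^* x\subset^* a\cup c\}.$$
By the choice of $g$, the family $\W=\dot\W^{G'}$ is good for $X'_i$ in $V[G]=V[G']$.
This is impossible because $p\in G'$.
\end{proof}

\end{document}
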